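# Moments of the mean-field many-body level density: sharp signatures of integrable and chaotic single-particle dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ensemble-averaged many-body level density of independent particles depends on whether the single-particle levels follow Poisson or random-matrix statistics. For random-matrix spectra it has been evaluated in closed form for two particles, and numerically beyond that. We determine its asymptotics, and those of all its moments, for large particle number $N$ and excitation energy $Q$ in the three Dyson classes $\beta=1,2,4$. For fermions the counting function is asymptotically log-normal, uniformly for $N\ge c\sqrt Q$. In the degenerate gas its mean is the Bethe value times $(e/2)^{1/(6\beta)}$, whereas Poisson levels change the Bethe exponent itself. For bosons the mean exceeds that of an equally spaced spectrum by a power of $Q$ when $N\asymp\sqrt Q$, and by $\exp[(1+o(1))\ln^3Q/(48\pi^2\beta)]$ beyond condensation. At fixed $Q$ we find the exact order in $N$ of every bosonic moment. In particular, the variance in the orthogonal class grows like $\ln N$, which disproves its conjectured saturation.

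## I. Introduction

Quantum spectra record classical dynamics in their fluctuations. Integrable motion generically gives Poisson statistics, and chaotic motion gives those of random matrix theory (RMT) [1,2]. A gas of independent particles is integrable whatever its single-particle (SP) dynamics, so the nature of that dynamics has to be sought in other many-body (MB) quantities.

Maier, Echter, Urbina, Lewenkopf and Richter [3] located it in the ensemble average of the MB density of states (MBDOS). Their main formula expresses this average, at fixed total energy $E$, through nested convolutions of SP cluster functions. They evaluated it for Poisson spectra, and for RMT spectra with $N=2$. Larger $N$, the variance, and the dependence on the excitation energy $Q$ were studied by simulation. From the data they expected the bosonic variance to saturate as $N$ grows in all three RMT classes.

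The analytical theory goes back to Bethe [4]. For equally spaced levels the problem is that of integer partitions [5–7], and it is well understood for both fermions and bosons [8,9]. The closest work on fluctuating levels is that of Leboeuf, Monastra and Relaño [10,11]. For the degenerate Fermi gas they used a first-order saddle-point expansion to write the fluctuation of the logarithm of the MBDOS as a linear statistic of the SP levels. They found its variance to be $c_3/\beta$ with $c_3=0.1023\ldots$. That expansion has no error control, and it does not determine averages of the MBDOS itself, which are sensitive to rare spectra.

In this paper we prove a version of this linearization that is strong enough to give all moments. It covers both particle statistics and finite values of $N/\sqrt Q$. The main results are Eq. (19) for fixed total energy, Eqs. (20)–(23) for fixed excitation energy, and Eq. (25) for the dependence on $N$. To our knowledge they are new, apart from the variance $c_3/\beta$, which we confirm and evaluate in closed form.

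The paper is organized as follows. Section II reduces the MB counting function to a linear statistic. Sections III and IV treat integrable and chaotic SP dynamics. Section V analyzes chaotic systems at fixed excitation energy, and Sec. VI concludes. The technical estimates are proved in the appendices.

## II. Theory and methods

### A. Ensembles and counting functions

The SP levels form a stationary point process of unit density, labelled so that $\varepsilon_0\le0<\varepsilon_1<\varepsilon_2<\dots$. As in Ref. [3], the particles occupy the levels above the cutoff $0$. For chaotic systems the process is the bulk limit of the Gaussian ensemble with index $\beta\in\{1,2,4\}$. Equivalently, it is the limit of the circular ensemble of $M$ points on a circle of length $M$ [12].

Let $\mathcal N^{\pm}_{\rm tot}(N,E)$ count the $N$-particle states with energy at most $E$, where $+$ denotes bosons and $-$ fermions. Let $\mathcal N^\pm(N,Q)$ count those at most $Q$ above the ground state of the same realization.

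The spectrum $(x_j)$ seen from a typical level $x_0=0$ is described by the Palm average

$$\langle\Phi\rangle_0=\Big\langle\sum_{\varepsilon_i\in[0,1]}\Phi\big((\varepsilon_{i+j}-\varepsilon_i)_j\big)\Big\rangle .\tag{1}$$

Under this average the spacings $g_j=x_j-x_{j-1}$ form a stationary sequence of mean one. The Palm inversion formula [13] gives the spectrum seen from the $N$th level:

$$\big\langle\Phi\big((\varepsilon_{N+j}-\varepsilon_N)_j\big)\big\rangle=\langle g_{1-N}\,\Phi\rangle_0 .\tag{2}$$

### B. The equally spaced reference spectrum

For the levels $0,1,2,\dots$, the states of either gas are labelled by partitions $\lambda$ with at most $N$ parts, and the excitation energy is the size $|\lambda|$. Let $\mathcal P=\mathcal P_N(Q)$ be the number of such partitions with $|\lambda|\le Q$. We define a temperature $T$ and related parameters by

$$Q=T^2\!\int_0^{N/T}\!\frac{y\,dy}{e^y-1},\qquad t=\frac1T,\quad a=\frac NT,\quad z=1-e^{-a},\quad L=\ln T.\tag{3}$$

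The parameter $a$ is an increasing function of $N/\sqrt Q$ alone, and $T$ decreases with $N$ at fixed $Q$.

Except in Secs. III and V B, we let $Q\to\infty$ with $N\ge c_0\sqrt Q$ for a fixed $c_0>0$. Then $T\asymp\sqrt Q$ and $a$ is bounded below. All estimates are uniform in $N$. The constants $c,C$ may depend on $c_0$, $\beta$ and other fixed parameters.

Set $Z=\prod_{j\le N}(1-e^{-tj})^{-1}$ and $s(a)=-\int_0^a\ln(1-e^{-y})\,dy$. Comparing sum and integral gives $\ln Z=Ts(a)+O(L)$. Appendix A shows that

$$\mathcal P_N(Q)\asymp T^{-1/2}Ze^{tQ},\qquad \mathcal P_N(Q+u)=(1+o(1))\,e^{tu}\,\mathcal P_N(Q)\quad(|u|\le T^{5/4}).\tag{4}$$

For $N\ge\sqrt Q\ln Q$ the restriction on the number of parts is negligible [6], and $\mathcal P$ reduces to the integrated Bethe formula [4,5]:

$$\mathcal P\sim\mathcal N_{\rm Bethe}(Q)=\frac{e^{\pi\sqrt{2Q/3}}}{2\pi\sqrt{2Q}}.\tag{5}$$

### C. Fluctuations of random-matrix spectra

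Let $f$ be real and Lipschitz, with $f$ and $f'$ decaying exponentially. With $\hat f(q)=\int f e^{-iqx}dx$, put

$$S[f]=\sum_jf(\varepsilon_j)-\int f,\qquad V[f]=\frac1{\pi^2}\int_0^\infty q\,|\hat f(q)|^2dq .\tag{6}$$

The form $V$ is invariant under dilations, and $V[f]\le C\|f\|_2\|f'\|_2$. Appendix B derives

$$\ln\langle e^{S[f]}\rangle\le \frac{V[f]}{2\beta}+C\|f'\|_1,\tag{7}$$

$$\ln\langle e^{S[f]}\rangle\ge \frac{V[f]}{2\beta}-C\|f'\|_1-1\qquad\text{if }\|f'\|_2\le1 .\tag{8}$$

A sharper form of Eq. (7) for $\beta\le2$ is due to Gorbunov [14].

Let $n(I)$ be the number of levels in an interval $I$. Bounding the indicator of $I$ above and below by trapezoids with ramps of unit width, we obtain from Eq. (7)

$$\ln\big\langle e^{u(n(I)-|I|)}\big\rangle\le C(1+u^2)\ln(2+|I|),\qquad u\in\mathbb R.\tag{9}$$

We also use Leblé's central limit theorem [15]. It states that for compactly supported $\varphi\in C^4$, $S[\varphi(t\,\cdot)]$ tends in law, as $t\to0$, to a centered Gaussian of variance $V[\varphi]/\beta$.

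### D. The MB counting function as a linear statistic

We treat four cases together. At fixed total energy we write $Q=E-E_0$, where $E_0=0$ for bosons and $E_0=N(N-1)/2$ for fermions.

| Case | Levels $x_j$ | Function $F(x)$ |
|---|---|---|
| (i) fermions, fixed $Q$ | $\varepsilon_{N+j}-\varepsilon_N$, $j\in\mathbb Z$ | $\ln(1+ze^{-tx})$ for $x\ge0$; $\max\{0,\ln(z+e^{tx})\}$ for $x<0$ |
| (ii) bosons, fixed $Q$ | $\varepsilon_{j+1}-\varepsilon_1$, $j\ge0$ | $-\ln(1-ze^{-tx})$ |
| (iii) bosons, fixed $E$ | $\varepsilon_{j+1}$, $j\ge0$ | $-\ln(1-ze^{-tx})$ |
| (iv) fermions, fixed $E$ | $\varepsilon_{j+1}$, $j\ge0$ | $\ln[1+(e^a-1)e^{-tx}]$ |

In case (i), $F$ is continuous. In the other cases $F$ vanishes for $x<0$ and jumps by $a$ at the origin. This difference governs the results at large $Q$.

In cases (iii) and (iv) we assume that $a$ is bounded. In case (ii) we assume $N\le Q^{C_0}$ for some fixed $C_0\ge1$. If in that case $a>C_1L$, with $C_1=2C_0+1$, we replace $a$ by $C_1L$ in the definitions of $z$ and $F$.

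Let $\mathcal N$ be the counting function of the case considered, and define

$$H=\sum_jF(x_j)-\int F,\qquad \delta_j=x_j-j,\qquad \mathcal G=\big\{|\delta_j|\le \ln^{9/4}(T+|j|)\text{ for all }j\big\}.$$

A displacement $|\delta_j|>r$ forces $|n(I)-|I||\ge r-2$ in an interval of length at most $|j|+r+2$. In cases (iii) and (iv), Eq. (9) and a union bound therefore give

$$\Pr(\mathcal G^c)\le e^{-cL^{7/2}}.\tag{10}$$

By Eq. (1) and the Cauchy–Schwarz inequality, the same tail bounds hold under the Palm law. In particular $\langle g_j^2\rangle_0<\infty$, and $\langle|x_J/J-1|\rangle_0\to0$ as $J\to\infty$. Equation (2) and a second use of Cauchy–Schwarz then give Eq. (10) in cases (i) and (ii), uniformly in $N$.

The basis of our analysis is the following deterministic comparison, proved in Appendix C:

$$\mathcal N/\mathcal P\le T^Ce^H\qquad\text{for every spectrum},\tag{11}$$

$$\ln(\mathcal N/\mathcal P)=H+o(1)\qquad\text{on }\mathcal G\text{, in case (i)},\tag{12}$$

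$$\ln(\mathcal N/\mathcal P)=H+O(a^2)\qquad\text{on }\mathcal G\text{, in cases (ii)–(iv), if }a\le L-\tfrac52\ln L.\tag{13}$$

For $a=\infty$, Eq. (12) is the counterpart for the counting function of the formula proposed in Ref. [10].

## III. Mean MBDOS for integrable SP dynamics

The Poisson case is elementary and serves as a point of comparison. For a Poisson process, $\langle\prod_{j\ge1}[1+h(\varepsilon_j)]\rangle=\exp\int_0^\infty h$. At any fugacity $\zeta\in(0,1)$ and inverse temperature $t$, the averaged grand partition functions are therefore $e^{\zeta/t}$ for fermions and $(1-\zeta)^{-1/t}$ for bosons. Extracting the coefficient of $\zeta^N$ and inverting the Laplace transform gives

$$\langle\mathcal N^-_{\rm tot}\rangle=\frac{E^N}{(N!)^2},\qquad \langle\mathcal N^+_{\rm tot}\rangle=\frac1{N!}\sum_{m=1}^N{N\brack m}\frac{E^m}{m!},\tag{14}$$

where ${N\brack m}$ are the unsigned Stirling numbers of the first kind. The first formula proves for all $N$ the reduction to the Weyl term that Ref. [3] verified up to $N=10$.

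Seen from $\varepsilon_1$, the spectrum is a Poisson process with an additional level at zero. This multiplies the bosonic generating function by $(1-\zeta)^{-1}$, so

$$\langle\mathcal N^+(N,Q)\rangle=\frac1{N!}\sum_{m=0}^N{N+1\brack m+1}\frac{Q^m}{m!}.\tag{15}$$

The term $m=1$ equals $Q\sum_{j\le N}1/j$. The mean is thus unbounded in $N$.

For fermions, the spacings are independent, so $\langle\mathcal N^-(N,Q)\rangle$ increases with $N$ to its value for an infinite Fermi sea. Consider states with $p$ particle–hole pairs. Those with no hole in the level $\varepsilon_N$ contribute the simplex volume $Q^{2p}/(2p)!$ divided by $(p!)^2$. Those with a hole there contribute $Q^{2p-1}/(2p-1)!$ divided by $p!\,(p-1)!$. Hence

$$\lim_{N\to\infty}\langle\mathcal N^-(N,Q)\rangle=\sum_{m\ge0}\frac{Q^m}{m!\,\lfloor m/2\rfloor!\,\lceil m/2\rceil!}\ \sim\ \frac{e^{2\sqrt{2Q}}}{2\pi\sqrt Q}\qquad(Q\to\infty).\tag{16}$$

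For the last step, note that the terms are asymptotic to $\sqrt{2/(\pi m)}\,(2Q)^m/(m!)^2$ and concentrate at $m\approx\sqrt{2Q}$. Their sum then follows from the asymptotics of the Bessel function $I_0(2\sqrt{2Q})$. Integrable dynamics thus replaces the constant $\pi^2/6$ in the Bethe exponent $2\sqrt{\pi^2Q/6}$ by $2$.

## IV. Mean MBDOS for chaotic SP dynamics

We now turn to the average at fixed total energy, which is the object of the main formula of Ref. [3]. Define

$$b=\min(a,L),\qquad \Lambda=\frac1{\pi^2}\int_0^L\min(b,u)^2\,du=\frac{b^2L-\frac23b^3}{\pi^2}.\tag{17}$$

Then $b^2L/(3\pi^2)\le\Lambda\le L^3/(3\pi^2)$. Appendix D shows that in cases (ii)–(iv), for every fixed $k>0$,

$$\ln\langle e^{kH}\rangle=(1+o(1))\,\frac{k^2\Lambda}{2\beta}.\tag{18}$$

By Eqs. (10), (11), (18) and Cauchy–Schwarz, the event $\mathcal G^c$ contributes at most $\exp(CL^3-cL^{7/2})\to0$ to $\langle e^{kH}\rangle$ and to $\langle(\mathcal N/\mathcal P)^k\rangle$. On $\mathcal G$ we use Eq. (13), whose error is $o(\Lambda)$. We obtain our first result.

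*If $N\asymp\sqrt Q$, with $Q=E-E_0$, then for both statistics and every $k>0$,*

$$\big\langle\mathcal N^\pm_{\rm tot}(N,E)^k\big\rangle=\mathcal P_N(Q)^k\;Q^{\,k^2a^2/(4\pi^2\beta)+o(1)}.\tag{19}$$

For $k=1$ this evaluates the integrated convolution formula of Ref. [3] at large $N$. The mean exceeds the equally spaced value by a power of the energy, and the exponent identifies the symmetry class. The exponent is consistent with the known variance $N^2\ln N/(\beta\pi^2)$ of the fermionic ground-state energy [16].

## V. Signatures of chaotic SP dynamics at fixed excitation energy

### A. Dependence on the excitation energy

#### 1. Fermions

In case (i) write $F(x)=\varphi_a(tx)$, and set $v(a)=V[\varphi_a]$. The function $\varphi_a$ depends only on $a$, and $\varphi_\infty(y)=\ln(1+e^{-|y|})$.

*For every $k>0$, uniformly in $N\ge c_0\sqrt Q$,*

$$\big\langle(\mathcal N^-(N,Q)/\mathcal P)^k\big\rangle=\exp\frac{k^2v(a)}{2\beta}+o(1).\tag{20}$$

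*If $a\to a_*\in(0,\infty]$, then $\ln(\mathcal N^-/\mathcal P)$ tends in law to a centered Gaussian of variance $v(a_*)/\beta$.*

By passing to subsequences, it suffices to treat $a\to a_*$. The derivation has three steps.

*Stationary spectrum.* We have $|\varphi_a|+|\varphi_a'|\le Ce^{-|y|}$, so $\varphi_a\to\varphi_{a_*}$ in the norm $V[\varphi]^{1/2}+\|\varphi'\|_1$. In the same norm, $\varphi_{a_*}$ can be approximated by smooth functions of compact support. The norm is dilation invariant. By Eq. (7), a function of small norm has a linear statistic that is small in probability. Leblé's theorem therefore shows that $S[F]$ tends to a centered Gaussian of variance $v(a_*)/\beta$.

*Change of origin.* The statistic $H$ is centered at the random level $\varepsilon_N$, which we must control uniformly in $N$. Appendix C shows that on $\mathcal G$, shifting all $x_j$ by any $y$ with $|y|\le L^3$ changes $H$ by $o(1)$.

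Let $\theta$ move the origin to the next level, and let $\psi$ be bounded and Lipschitz. Taking $y=-x_1$ shows that $H\circ\theta-H\to0$ in Palm probability. Since the Palm law is $\theta$-invariant, for each fixed $i$ we have

$$\langle g_l\,\psi(H)\rangle_0=\langle g_{l+i}\,\psi(H\circ\theta^i)\rangle_0=\langle g_{l+i}\,\psi(H)\rangle_0+o(1),$$

uniformly in $l$. We average over $i=1,\dots,J$, and then let $J\to\infty$, using $\langle|x_J/J-1|\rangle_0\to0$. This gives $\langle g_l\psi(H)\rangle_0=\langle\psi(H)\rangle_0+o(1)$ uniformly in $l$.

By Eq. (2), the law of $H$ seen from $\varepsilon_N$ is thus asymptotically its law seen from $\varepsilon_1$. The shift $y=\varepsilon_1$ identifies the latter with the law of $S[F]$, up to $o(1)$. Equations (10) and (12) now give the limit law.

*Moments.* For $0\le y\le1$ we have $F(x-y)\le F(x)+h(x)$, where $h=Cte^{-t|x|}$ has bounded integral. Equations (2), (1) and (7) give

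$$\langle e^{kH}\rangle^4\le C\langle e^{2kH}\rangle_0^2\le C\,\langle n([0,1])^2\rangle\,\langle e^{4kS[F+h]}\rangle\le C_k .$$

Every power of $e^H$ is therefore uniformly integrable. By Eqs. (10) and (11), $\mathcal G^c$ contributes $o(1)$ to the moments of $\mathcal N^-/\mathcal P$. Equation (20) follows.

Appendix E shows that $v(\infty)=(1-\ln2)/3$, which is the constant $c_3$ of Ref. [10]. For $N\ge\sqrt Q\ln Q$ we conclude that

$$\frac{\langle\mathcal N^-\rangle}{\mathcal N_{\rm Bethe}}\to\Big(\frac e2\Big)^{1/(6\beta)},\qquad \frac{\operatorname{Var}\mathcal N^-}{\langle\mathcal N^-\rangle^2}\to\Big(\frac e2\Big)^{1/(3\beta)}-1 .\tag{21}$$

The mean exceeds the Bethe value by about 5% for $\beta=1$, and by less in the other classes. This accounts for the close agreement observed in Ref. [3]. The excess does not vanish at high energy.

#### 2. Bosons

*For every $k>0$, uniformly in $c_0\sqrt Q\le N\le Q^{C_0}$,*

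$$\ln\big\langle(\mathcal N^+(N,Q)/\mathcal P)^k\big\rangle=(1+o(1))\,\frac{k^2\left(b^2L-\frac23b^3\right)}{2\pi^2\beta}.\tag{22}$$

For $a\le L-\frac52\ln L$ this follows exactly as in Sec. IV. For larger $a$ we have $\Lambda\sim L^3/(3\pi^2)$, and Eqs. (11) and (18) give the upper bound.

For the lower bound, note that $\mathcal N^+(N,Q)$ is nondecreasing in $N$. We lower $N$ to $N'=\lfloor T(L-\frac52\ln L)\rfloor$ and mark the corresponding parameters by primes. Since $T'\ge T$, we have $a'\le L'-\frac52\ln L'$, so Eq. (22) holds at $N'$.

It remains to compare the two reference counts. Equation (3) reads $Q/T^2=\pi^2/6-O((1+a)e^{-a})$. This gives first $T'/T\to1$, hence $a'\ge L/2$, and then $T'/T=1+O(T^{-1/3})$. Thus $a'=L-\frac52\ln L+o(1)$ and $\Lambda'\sim\Lambda$. By Eq. (4),

$$\mathcal P_N(Q)\le e^{t'Q}\prod_{j\le N}(1-e^{-t'j})^{-1}\le C\sqrt T\,e^{CT'e^{-a'}}\,\mathcal P_{N'}(Q)=e^{O(L^{5/2})}\,\mathcal P_{N'}(Q).$$

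The loss is $e^{o(\Lambda)}$, which completes the derivation.

Equation (22) interpolates between the power law (19) and the condensed regime $a\ge L$. For $\sqrt Q\ln Q\le N\le Q^{C_0}$ it gives

$$\langle\mathcal N^+(N,Q)\rangle=\mathcal N_{\rm Bethe}(Q)\,\exp\Big[(1+o(1))\frac{\ln^3Q}{48\pi^2\beta}\Big].\tag{23}$$

Fermions and bosons have identical excitation spectra when the levels are equally spaced [9]. Equations (21) and (23) show that RMT fluctuations separate their mean counting functions by more than any power of $Q$.

### B. Dependence on the particle number

We now fix $Q>0$ and let the number of bosons grow. For $k>0$ define

$$\tau(k)=\sum_{j\ge1}\max\{0,\,k-1-\beta j\},\tag{24}$$

and let $\chi(k)=1$ if $(k-1)/\beta$ is a positive integer, and $\chi(k)=0$ otherwise.

*As $N\to\infty$,*

$$\big\langle\mathcal N^+(N,Q)^k\big\rangle\asymp N^{\tau(k)}(\ln N)^{\chi(k)}.\tag{25}$$

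By Eq. (2), the left side equals $\langle g_0(\mathcal N^+)^k\rangle_0$. Appendix F proves two sets of estimates. The first controls the weight $g_0$:

$$\langle g_0(\mathcal N^+)^k\rangle_0\ge\langle(\mathcal N^+)^k\rangle_0,\qquad \langle g_0\mid x_1,\dots,x_m\rangle_0\le m+1.\tag{26}$$

The second concerns the $m$-point correlation functions:

$$X_m(y)\le A_m\prod_{i<j}|y_i-y_j|^\beta,\qquad m^{-2}\ln A_m\to-\infty.\tag{27}$$

The reverse of the inequality in Eq. (27) holds with $A_m/2$ when the points lie in an interval of sufficiently small length $\eta_m$.

*Upper bound.* An excited level $x_j\le Q$ holds at most $\min(N,Q/x_j)$ bosons, and higher levels hold none. For $0<y_1<\dots<y_m$, Eq. (27) bounds the joint density of $x_1,\dots,x_m$ by $A_{m+1}\prod_jy_j^{\beta j}$. Summing over the number $m$ of excited levels below $Q$ and using Eq. (26), we find

$$\langle(\mathcal N^+)^k\rangle\le1+\sum_{m\ge1}(m+1)A_{m+1}\prod_{j=1}^mI_j,\qquad I_j=\int_0^Qy^{\beta j}\big[1+\min(N,Q/y)\big]^k dy .$$

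The integral $I_j$ is $O(N^{k-1-\beta j})$ if this exponent is positive, $O(\ln N)$ if it is zero, and at most $C^j$ otherwise. The decay of $A_m$ makes the series converge, giving the upper bound in Eq. (25).

*Lower bound.* For $k<\beta+1$ it suffices that $\mathcal N^+\ge1$. Otherwise let $m=\lfloor(k-1)/\beta\rfloor$. Given $m$ excited levels $y_1<\dots<y_m$, at least $\prod_j\lfloor\min(N,Q/y_j)/m\rfloor$ states occupy exactly these excited levels. Different choices of levels give different states, and $k\ge1$. Hence

$$\langle(\mathcal N^+)^k\rangle_0\ge\int_{0<y_1<\dots<y_m}X_{m+1}(0,y)\prod_{j=1}^m\Big\lfloor\frac{\min(N,Q/y_j)}m\Big\rfloor^k dy .$$

We restrict to $y_j\in[4^j/N,\,2\cdot4^j/N]$ for $j<m$ and to $y_m\in[4^m/N,\eta]$, with $\eta$ small and fixed. There $y_j-y_i\ge y_j/2$ for $i<j$. The integral is then at least

$$c\prod_{j<m}N^{k-1-\beta j}\int_{4^m/N}^\eta y^{\beta m-k}dy\ \asymp\ N^{\tau(k)}(\ln N)^{\chi(k)}.$$

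With Eq. (26), this proves Eq. (25).

The $k$th moment therefore saturates exactly when $k<\beta+1$. The mean saturates in all three classes, and the variance does so for $\beta=2,4$, as seen in Ref. [3]. In the orthogonal class, however,

$$\operatorname{Var}\mathcal N^+(N,Q)\asymp\ln N .\tag{28}$$

The slow growth reported there up to $N=550$ does not end in saturation.

## VI. Conclusions and outlook

We have determined how SP level statistics enter the mean MB counting function and its moments at large $N$ and $Q$. For degenerate fermions, integrable dynamics changes the Bethe exponent, while chaotic dynamics changes only the prefactor, by $(e/2)^{1/(6\beta)}$. For bosons, and for both statistics at fixed total energy, the relevant test function has a jump. This produces an unbounded enhancement whose logarithm is proportional to $1/\beta$. At fixed $Q$, level repulsion sets the threshold $k=\beta+1$ for the saturation of bosonic moments.

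Equations (19), (22) and (23) give only the leading term of the logarithm of the enhancement, and the constant prefactors remain open. We have also assumed ideal RMT statistics on all scales. In a specific chaotic system the results should apply only at temperatures below the energy scale of the shortest periodic orbit [10].

## Appendix A: Partitions with at most $N$ parts

Let $\mathbb P_t(\lambda)=e^{-t|\lambda|}/Z$. After conjugating $\lambda$, we have $|\lambda|=\sum_{j\le N}jG_j$ with independent geometric variables $G_j$ of ratio $e^{-tj}$. The mean is $Q+O(T)$, the variance is $B\asymp T^3$, and the third absolute central moments sum to $O(T^4)$. Lyapunov's condition therefore holds.

The characteristic function has modulus

$$\prod_{j\le N}\Big[1+\frac{\sin^2(j\omega/2)}{\sinh^2(jt/2)}\Big]^{-1/2}.$$

Keeping only the factors $j\le cT$ bounds it by $e^{-cT^3\omega^2}$ for $|\omega|\le t$. For $t\le|\omega|\le\pi$ the same factors give $e^{-cT}$, because $\sum_{j\le cT}\sin^2(j\omega/2)\ge c'T$. Fourier inversion yields, uniformly in the integer $r$,

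$$\sqrt{2\pi B}\;\mathbb P_t(|\lambda|=r)=e^{-(r-Q)^2/2B}+o(1).$$

Since $T^{5/4}=o(\sqrt B)$, we obtain

$$\mathcal P_N(Q+u)=Z\sum_{r\le Q+u}e^{tr}\,\mathbb P_t(|\lambda|=r)=(1+o(1))\frac{ZT\,e^{t(Q+u)}}{\sqrt{2\pi B}},$$

which is Eq. (4).

## Appendix B: Exponential moments of linear statistics

First let $f$ have compact support, and regard it as a function on the circle of length $M$, with Fourier coefficients $f_r$. For $\beta=2$, the Geronimo–Case–Borodin–Okounkov identity [17] reads

$$\langle e^{S[f]}\rangle=\exp\Big(\sum_{r\ge1}r|f_r|^2\Big)\det(1-K).$$

Here $K$ is the compression of $\mathsf H\mathsf H^*$ to indices at least $M$, where $\mathsf H=(\phi_{i+j+1})_{i,j\ge0}$ is the Hankel matrix of $\phi=\exp(f_--f_+)$. The functions $f_\pm$ are the positive and negative frequency parts of $f$.

As $f$ is real, $|\phi|=1$, so $0\le K\le1$. By Parseval's identity,

$$\operatorname{tr}K=\sum_{r>M}(r-M)|\phi_r|^2\le\frac1{4M}\sum_rr^2|\phi_r|^2=\frac{\|f'\|_2^2}{16\pi^2}.$$

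Thus $1-\|f'\|_2^2/(16\pi^2)\le\det(1-K)\le1$. Moreover $\sum_{r\ge1}r|f_r|^2\to V[f]/4$ as $M\to\infty$. The upper bound for $2f$ provides uniform integrability, so both bounds pass to the bulk limit. Applying a cutoff extends them to exponentially decaying $f$.

For the other classes we use two classical identities [18]:

- Alternate levels of the union of two independent $\beta=1$ spectra form a $\beta=2$ spectrum.
- Alternate levels of one $\beta=1$ spectrum form a $\beta=4$ spectrum of half the density.

An alternating sum of $f$ over ordered points is at most $\|f'\|_1/2$ in modulus. In the corresponding couplings, therefore,

$$S_{\beta=2}[2f]=S_{\beta=1}[f]+S'_{\beta=1}[f]+O(\|f'\|_1),\qquad S_{\beta=4}[f]=S_{\beta=1}[\tfrac12f(\cdot/2)]+O(\|f'\|_1),$$

with deterministic error bounds. The first relation gives Eqs. (7) and (8) for $\beta=1$. The second then gives them for $\beta=4$.

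## Appendix C: Comparison with the equally spaced spectrum

Let $\xi_j$ be the occupation of level $j$. In case (i), let it instead count particles for $j\ge1$ and holes for $-N<j\le0$. A state $\lambda$ is counted by $\mathcal N$ exactly when $|\lambda|+W(\lambda)\le Q$. Here $W=\sum_j\pm\xi_j\delta_j$, with the minus sign for holes.

### 1. Bound for every spectrum

Assign to each particle the fugacity $\zeta=z$ in cases (i)–(iii), or $\zeta=e^a-1$ in case (iv). Assign $1/z$ to each hole. Dropping the constraint on the particle number gives

$$\sum_\lambda e^{-t(|\lambda|+W)}\le\kappa\exp\sum_jF(x_j),\tag{C1}$$

where $\kappa=z^{-N}$ in cases (i)–(iii) and $\kappa=\zeta^{-N}e^{tE_0}$ in case (iv). In case (i) we used $F\ge0$ and the fact that each hole level contributes $z^{-1}(z+e^{tx_j})\le z^{-1}e^{F(x_j)}$.

We claim that

$$\ln\kappa+\int F=Ts(a)+O(1).\tag{C2}$$

Up to a term $-a/2$ in case (iv), the left side is $T$ times

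$$\begin{aligned}
&-a\ln\zeta+\int_0^\infty\!\ln(1+\zeta e^{-y})\,dy+\int_0^a\!\ln(\zeta+e^{-y})\,dy&&\text{(i)},\\
&-a\ln\zeta-\int_0^\infty\!\ln(1-\zeta e^{-y})\,dy&&\text{(ii), (iii)},\\
&\tfrac12a^2-a\ln\zeta+\int_0^\infty\!\ln(1+\zeta e^{-y})\,dy&&\text{(iv)}.
\end{aligned}$$

At the stated $\zeta$, each expression has vanishing $\zeta$-derivative and $a$-derivative $-\ln z=s'(a)$. Each tends to zero with $a$. This proves Eq. (C2).

If $a$ was replaced by $C_1L$, then $\ln\kappa=O(1)$ and $\int F\le T\pi^2/6=Ts(a)+O(1)$. The upper bound in Eq. (C2) therefore persists. Multiplying Eq. (C1) by $e^{tQ}$ bounds $\mathcal N$, and Eq. (4) gives Eq. (11).

### 2. Concentration of $W$

Now fix a spectrum in $\mathcal G$, and in case (ii) assume $a\le L-\frac52\ln L$. For the reference levels, the fugacities above define a product measure on the $\xi_j$. Conditioning it on the particle number gives $\mathbb P_t$. By Eq. (C2), the conditioning event has probability $Z/(\kappa e^{\sum_jF(j)})\ge T^{-C}$.

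Let $F_j$ be the analytic branch of $F$ belonging to level $j$. Under the product measure, the mean of $e^{-utW}$ is

$$\exp\sum_j\big[F_j(j+u\delta_j)-F_j(j)\big].$$

Set $\ell=T$ for fermions, and $\ell=-T\ln z\ge Te^{-a}$ for bosons. Direct differentiation gives $|F_j''(x)|\le C(\ell+|j|)^{-2}$ whenever $|x-j|\le(\ell+|j|)/2$.

Choose $m=L^2$ in the fermionic cases or if $a\le L/2$, so that $\ell\ge\sqrt T$. Otherwise choose $m=4$; then $\ell\ge L^{5/2}$. In both situations $m|\delta_j|\le(\ell+|j|)/2$ on $\mathcal G$. Define

$$Y=\sum_jF_j'(j)\,\delta_j=O(L^4),\qquad U=tW+Y.$$

Taylor's formula, together with the cost of conditioning, gives

$$\mathbb E_t\,e^{\pm mU}\le e^{\Gamma},\qquad \Gamma=CL+Cm^2L^{9/2}/\ell .$$

Put $d=2(\Gamma+L)/m$. Then $d=O(1/L)$ for the first choice of $m$, and $d=O(L^2)$ for the second.

### 3. Counting

A state is counted when $|\lambda|\le Q+T(Y-U)$. Hence $\mathcal N$ lies between the two numbers $\mathcal P_N(Q+T(Y\mp d))$, up to exceptional states. These have $|U|>d$ and $|\lambda|\le Q+T(Y+|U|)$, and their number is at most

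$$Ze^{tQ+Y}\,\mathbb E_t\big[e^{|U|};|U|>d\big]\le2Ze^{tQ+Y+\Gamma-(m-1)d}.$$

By Eq. (4), this is a fraction at most $C\sqrt T\,e^{\Gamma-(m-2)d}\le CT^{-1/2}$ of the smaller of the two numbers. Using Eq. (4) again,

$$\ln(\mathcal N/\mathcal P)=Y+O(d)+o(1).$$

In cases (ii)–(iv), Taylor's formula and $\sum_jF(j)=\int F+O(a)$ give $H=Y+O(a+L^{9/2}/\ell)$. This proves Eq. (13).

In case (i), $Y=\sum_{j\in\mathbb Z}F'(j)\delta_j$ with left derivatives. The measure $|dF'|$, including its atoms at $0$ and $-N$, has mass $O(t)$ and exponential tails on the scale $T$. Consequently $\sum_jF(j)-\int F$ and $\sum_jF'(j)$ are both $O(t)$. For $|y|\le L^3$, the Taylor remainders with displacements $\delta_j+y$ sum to at most $C\int\ln^6(T+|x|)\,|dF'(x)|=O(tL^6)$. Therefore

$$\sum_jF(x_j+y)-\int F=Y+o(1).$$

This proves Eq. (12) and the insensitivity to shifts used in Sec. V A.

## Appendix D: Linear statistics with a jump

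Here $F$ is one of the one-sided functions. It is convex and decreasing on $[0,\infty)$, with $F(0)\le Cb$ and $\int F\le CT$. With $\ell$ as in Appendix C, it satisfies $|F'(x)|\le C/(x+\ell)$ and

$$F(x)=\min\{b,\ln(T/x)\}+O\Big(\frac x{x+\ell}\Big),\qquad 1\le x\le T.\tag{D1}$$

We first take $H=S[F]$, which covers cases (iii) and (iv). We allow all values of $a$ admitted in case (ii).

Let $w=L^3$. Define $f$ to equal $F$ outside $[0,w]$, and $f(x)=F(w)x/w$ on $[0,w]$. Then $\|f'\|_1=O(b)$ and $\|f'\|_2^2=O(b^2/w)\to0$.

For $1/T\le q\le1/w$ we split $iq\hat f(q)=\int f'e^{-iqx}dx$ at $x=1/q$. Below that point we replace the exponential by $1$. Above it we use the monotonicity of $F'$. With Eq. (D1) this gives

$$iq\hat f(q)=\min\{b,\ln(qT)\}+O(bqw)+O\Big(\frac1{1+q\ell}\Big).$$

The integral of $(1+q\ell)^{-1}dq/q$ over this range is $O(b)$. The range $q<1/T$ contributes $O(1)$ to $V[f]$, and the range $q>1/w$ contributes $O(w\|f'\|_2^2)=O(b^2)$. Thus $V[f]=\Lambda+O(b^2\ln w)=(1+o(1))\Lambda$. Equations (7) and (8) now give Eq. (18) with $S[f]$ in place of $H$.

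The remainder $R=F-f$ decreases from $F(0)$ to $0$ on $[0,w]$, so

$$S[R]=\int_0^w\big[n([0,x])-x\big]\,|R'(x)|\,dx .$$

By Jensen's inequality and Eq. (9), $\ln\langle e^{uS[R]}\rangle\le C_ub^2\ln w=o(\Lambda)$ for each fixed real $u$. For conjugate exponents $p,p'$, Hölder's inequality gives

$$\langle e^{kS[f]/p}\rangle^{p}\,\langle e^{-kp'S[R]/p}\rangle^{-p/p'}\le\langle e^{kS[F]}\rangle\le\langle e^{kpS[f]}\rangle^{1/p}\,\langle e^{kp'S[R]}\rangle^{1/p'} .$$

Letting $Q\to\infty$ and then $p\downarrow1$ proves Eq. (18) for $S[F]$.

In case (ii), monotonicity of $F$ gives $H\ge S[F]$. On the event $\lceil\varepsilon_1\rceil=i$ it also gives

$$H\le F(0)\,n((i-1,i])+S[F(\cdot-i)].$$

By Eq. (9), this event has probability at most $Ce^{-ci}$. Applying Hölder's inequality and stationarity, and summing over $i$, we obtain $\langle e^{kH}\rangle\le e^{C_pb^2}\langle e^{kpS[F]}\rangle^{1/p}$ for every $p>1$. This proves Eq. (18) in the remaining case.

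## Appendix E: The constant $v(\infty)$

Expanding the logarithm gives $\hat\varphi_\infty(q)=q^{-2}(1-\pi q/\sinh\pi q)$. Hence $v(\infty)=J(0)$, where

$$J(\sigma)=\int_0^\infty x^{\sigma-3}\Big(1-\frac x{\sinh x}\Big)^2dx,\qquad-2<\sigma<2 .$$

This is the analytic continuation, from $\sigma>2$, of the same integral with the constant term $1$ removed from the expanded square. The Mellin transforms of $1/\sinh x$ and $1/\sinh^2x$ are $2(1-2^{-\sigma})\Gamma(\sigma)\zeta(\sigma)$ and $2^{2-\sigma}\Gamma(\sigma)\zeta(\sigma-1)$, where $\zeta$ now denotes Riemann's function. Therefore

$$J(\sigma)=4\Gamma(\sigma)\,\zeta(\sigma-1)\Big[2^{-\sigma}+\frac{1-2^{1-\sigma}}{1-\sigma}\Big].$$

The bracket equals $\sigma(\ln2-1)+O(\sigma^2)$, and $\zeta(-1)=-1/12$. Thus $J(0)=(1-\ln2)/3$.

## Appendix F: Clusters of close levels

### 1. The spacing below the lowest level

On the set $x_0<\dots<x_{M-1}<x_0+M$, the circular ensemble has density proportional to $\prod_{i<j}\sin^\beta[\pi(x_j-x_i)/M]$. This set is a sublattice of $\mathbb R^M$, and $\ln\sin$ is concave, so the density is log-supermodular. Such densities have two standard properties [19]:

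- Nonincreasing functions are nonnegatively correlated.
- Conditional means of nondecreasing functions are nondecreasing in the conditioning coordinates.

The Palm law is obtained by fixing $x_0=0$. Then $g_0=M-x_{M-1}$ has mean one. Both $g_0$ and $\mathcal N^+$ are nonincreasing in the positions, which gives the first inequality in Eq. (26).

For the second, let $\Psi(y)$ be the mean of $x_{M-1}$ given $(x_0,\dots,x_m)=y$, and fix $y$ with $y_0=0$. Take an independent Palm configuration $x'$, and put $y'_j=x'_j-x'_m$ for $0\le j\le m$. Then $y'\le0\le y$ coordinatewise, so

$$\Psi(y)\ge\langle\Psi(y')\rangle_0=\langle x'_{M-1}-x'_m\rangle_0=M-1-m.$$

This is the second inequality.

The Palm laws converge as $M\to\infty$ [20]. The variable $g_0$ is uniformly integrable, since its mean is one for each $M$ and in the limit. Both inequalities thus pass to the limit when tested against bounded, almost everywhere continuous functions of finitely many levels. Monotone convergence removes this restriction.

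### 2. Correlation functions

Estimates of this type are familiar from the study of small gaps [12,21]. Write $\Gamma_j=\Gamma(1+j\beta/2)$ and $D(y)=\prod_{l=1}^{M-m}2\sin[\pi(y-x_l)/M]$. With Dyson's normalization [12], the $m$-point function at finite $M$ is

$$\frac{M!}{(M-m)!\,M^m}\,\frac{\Gamma_1^m\,\Gamma_{M-m}}{\Gamma_M}\prod_{i<j}\Big|2\sin\frac{\pi(y_i-y_j)}M\Big|^\beta\;\Big\langle\prod_{i=1}^m|D(y_i)|^\beta\Big\rangle_{M-m},$$

where the average is over the circular ensemble of $M-m$ points. By Hölder's inequality and rotation invariance, this average is at most the Morris integral [12]

$$\langle|D(0)|^{\beta m}\rangle_{M-m}=\prod_{j=0}^{M-m-1}\frac{\Gamma_j\,\Gamma_{j+2m}}{\Gamma_{j+m}^2}.$$

The product telescopes, and Stirling's formula gives the inequality in Eq. (27) with

$$A_m=(\pi\beta)^{\beta m(m-1)/2}\,\Gamma_1^m\prod_{j=0}^{m-1}\frac{\Gamma_j}{\Gamma_{j+m}}\le C^{m^2}\,\Gamma_m^{-m}.$$

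The last bound shows that $m^{-2}\ln A_m\to-\infty$.

For the reverse inequality, note that $D$ is a trigonometric polynomial with frequencies at most $\pi$. Bernstein's inequality in $L^p$, with $p=\beta m\ge1$, and rotation invariance give

$$\langle|D(y)-D(0)|^p\rangle^{1/p}\le\pi|y|\,\langle|D(0)|^p\rangle^{1/p}.$$

Since $\beta\ge1$, another use of Hölder's inequality shows that $\langle\prod_i|D(y_i)|^\beta\rangle$ is at least $(1-C_m\max_i|y_i|)\langle|D(0)|^p\rangle$, uniformly in $M$. Translation invariance completes the proof.

## References

[1] M. V. Berry and M. Tabor, Proc. R. Soc. London A **356**, 375 (1977).

[2] O. Bohigas, M.-J. Giannoni and C. Schmit, Phys. Rev. Lett. **52**, 1 (1984).

[3] G. Maier, C. Echter, J. D. Urbina, C. Lewenkopf and K. Richter, Phys. Rev. E **111**, 054202 (2025). Our comparisons refer to the preprint arXiv:2501.02918.

[4] H. A. Bethe, Phys. Rev. **50**, 332 (1936).

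[5] G. H. Hardy and S. Ramanujan, Proc. London Math. Soc. **17**, 75 (1918).

[6] P. Erdős and J. Lehner, Duke Math. J. **8**, 335 (1941).

[7] G. Szekeres, Quart. J. Math. **4**, 96 (1953).

[8] A. Comtet, P. Leboeuf and S. N. Majumdar, Phys. Rev. Lett. **98**, 070404 (2007); J. Roccia and P. Leboeuf, arXiv:1001.5365.

[9] C. Echter, G. Maier, J. D. Urbina, C. Lewenkopf and K. Richter, arXiv:2409.08696.

[10] P. Leboeuf, A. G. Monastra and A. Relaño, Phys. Rev. Lett. **94**, 102502 (2005).

[11] P. Leboeuf, arXiv:nucl-th/0504026.

[12] P. J. Forrester, *Log-Gases and Random Matrices* (Princeton University Press, 2010).

[13] D. J. Daley and D. Vere-Jones, *An Introduction to the Theory of Point Processes*, Vol. II (Springer, 2008), Chap. 13.

[14] S. M. Gorbunov, arXiv:2510.15172.

[15] T. Leblé, arXiv:1809.03448, Theorem 1.

[16] O. Bohigas, P. Leboeuf and M. J. Sánchez, arXiv:cond-mat/9806308.

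[17] J. S. Geronimo and K. M. Case, J. Math. Phys. **20**, 299 (1979); A. Borodin and A. Okounkov, Integral Equations Operator Theory **37**, 386 (2000).

[18] J. Gunson, J. Math. Phys. **3**, 752 (1962); M. L. Mehta and F. J. Dyson, J. Math. Phys. **4**, 713 (1963).

[19] S. Karlin and Y. Rinott, J. Multivariate Anal. **10**, 467 (1980).

[20] B. Valkó and B. Virág, arXiv:2207.10626.

[21] R. Feng and D. Wei, Ann. Probab. **49**, 997 (2021).
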